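\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{disc}[thm]{Discussion}

\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{A short proof that $\mathbb Q$--Gorenstein splinters are F--regular}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

A {\it splinter}\/ is a Noetherian domain $R$ such that every module--finite
ring extension $R \subseteq S$ has an $R$--linear retraction. In characteristic
$p>0$ the splinters include the {\it F--regular}\/ domains, those for which
every ideal of every localization is tightly closed. Hochster and Huneke proved
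that the two classes agree among locally excellent Gorenstein rings
\cite{HHjalg}, and Singh extended this to $\mathbb Q$--Gorenstein rings
\cite{Singh}. The purpose of this note is to give a simpler proof of Singh's
theorem:

\begin{thm}
A locally excellent $\mathbb Q$--Gorenstein domain of characteristic $p>0$ is
a splinter if and only if it is F--regular.
\label{main}
\end{thm}

Let $R^+$ be the integral closure of $R$ in an algebraic closure of its
fraction field. The argument in \cite{Singh} uses test ideals, and Smith's
theorem that tight closure and contraction from $R^+$ agree for parameter
ideals \cite{Smith}, to reach a Cohen--Macaulay local ring whose test ideal is
maximal. It then passes to the canonical cover, and returns to $R$ by a
computation with symbolic powers and a specially chosen system of parameters.
One can shorten this by quoting Smith's theorem for the top local cohomology of
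a finite cover, but the work is then done by that theorem. For F--finite rings,
Theorem \ref{main} also follows from the description of test ideals by finite
covers due to Blickle, Schwede and Tucker \cite{BST}, and from its refinement
by Polstra and Schwede \cite{PS}, who pass to the canonical cover and treat
separately indices prime to $p$ and indices that are powers of $p$.

Our proof follows a single element, the socle generator $\eta$ of the injective
hull of the residue field. If $R$ is a $\mathbb Q$--Gorenstein local splinter,
one explicit retraction shows that $\eta$ survives in $H^d_\fm(R^+)$. If $R$ is
not F--regular, then after a localization the Frobenius iterates of $\eta$ span
a module of finite length, and this forces $\eta$ to vanish in $H^d_\fm(R^+)$.
We use neither Smith's theorem nor the Cohen--Macaulay property of $R$ or $R^+$.
We need no test elements, no structure theory of cyclic covers, and no
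reduction to the F--finite case, and the index plays no role. Beyond general
commutative algebra, we quote only Kunz's flatness theorem, the description of
injective hulls under flat base change, and, for the easy implication,
Hochster's theorem on cyclic purity.

The ingredients have precedents, and our contribution is the short route
through them. Mapping the canonical ideal to $R^+$ by means of an $n$th root is
a device familiar from \cite{BST, MS}. Lemma \ref{equational} is the finite
length argument of \cite[Lemma 5.2]{Smith}, also used in \cite{Singh}, combined
with the equational lemma of \cite{HHbigcm} in the form given by Huneke and
Lyubeznik \cite{HL}. Localizing at a prime where the socle becomes Frobenius
stable is the strategy of \cite{PS}. Lemmas \ref{flat}--\ref{localize} adapt
work of Aberbach and Enescu on the splitting prime of an F--finite ring
\cite{AE}, and rest on the criterion of Fedder and Glassbrenner
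\cite{Fedder, Glassbrenner}; see Sharp \cite{Sharp} for closely related results
without F--finiteness. We prove each of these in the form we need.

\section{Preliminaries}

All rings have characteristic $p>0$ and local rings are Noetherian. We write
$q=p^e$ with $e \ge 0$, so that $q=1$ is allowed. An element $z$ of a
Noetherian domain lies in the tight closure $\fb^*$ of an ideal $\fb$ if there
is $c \neq 0$ with $cz^q \in \fb^{[q]}$ for all $q$; see \cite{HHjams}.

Let $(R,\fm)$ be a local ring of dimension $d$, and $E_R$ the injective hull of
its residue field. If $R$ is a normal domain, a {\it canonical ideal}\/ is a
divisorial ideal $J$ whose completion is isomorphic to the Matlis dual of
$H^d_\fm(R)$. The Matlis dual of $H^d_\fm(J) = J \otimes_R H^d_\fm(R)$ is then
$\Hom_R(J, \widehat J\,) = \Hom_R(J,J) \otimes_R \widehat R = \widehat R$, so
\begin{equation}
H^d_\fm(J) \cong E_R.
\label{hull}
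\end{equation}
A normal domain is {\it $\mathbb Q$--Gorenstein}\/ if each of its local rings
has a canonical ideal of finite order in the divisor class group. We do not
require it to be Cohen--Macaulay.

\begin{lem}
Let $(R,\fm)$ be a normal local splinter of dimension $d$, and $J$ a divisorial
ideal of finite order in the divisor class group. Then there is an $R$--linear
map $\iota: J \to R^+$ such that $H^d_\fm(J) \to H^d_\fm(R^+)$ is injective.
\label{survive}
\end{lem}

\begin{proof}
Write $J^{(n)} = \alpha R$ with $n \ge 1$, and choose $a \in R^+$ with
$a^n = \alpha$. Put $J^{-1} = R:J$, the colon being taken in the fraction field.
Since $J^n \subseteq \alpha R$ and $\alpha (J^{-1})^n \subseteq R$, every
element of $a^{-1}J$ or of $aJ^{-1}$ has its $n$th power in $R$, and so lies in
$R^+$. Define $\iota(j) = j/a$.

Let $T \subseteq R^+$ be any module--finite $R$--algebra containing $a^{-1}J$
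and $aJ^{-1}$, and let $\varphi: T \to R$ be a retraction. For $t \in T$ and
$y \in J^{-1}$ we have $y\varphi(at) = \varphi(yat) \in R$, and hence
$\varphi(at) \in R:J^{-1} = J$. Thus $t \mapsto \varphi(at)$ is a left inverse
of $\iota: J \to T$, and $H^d_\fm(J) \to H^d_\fm(T)$ is injective. Now take the
direct limit over $T$.
\end{proof}

For an $R$--algebra $S$, let $F$ denote the Frobenius action on $H^d_\fm(S)$,
which raises \v{C}ech representatives to the $p$th power.

\begin{lem}
Let $(R,\fm)$ be a local domain of dimension $d \ge 1$, let $S \subseteq R^+$
be a module--finite $R$--algebra, and let $\theta \in H^d_\fm(S)$. If a fixed
power of $\fm$ kills $F^e(\theta)$ for all $e \ge 0$, then $\theta$ maps to
zero in $H^d_\fm(R^+)$.
\label{equational}
\end{lem}

\begin{proof}
As $H^d_\fm(S)$ is Artinian, the elements $F^e(\theta)$ span an $R$--module of
finite length. So $F^k(\theta) = \sum_{i<k} r_i F^i(\theta)$ for some $k$ and
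some $r_i \in R$. The polynomial
$$
g(X) = X^{p^k} - \sum_{i<k} r_i X^{p^i}
$$
is monic and additive. Take a system of parameters $x_1, \dots, x_d$ of $R$,
and let $C_i$ be the ring obtained from $R^+$ by inverting the $x_j$ with
$j \neq i$. Then
$$
H^d_\fm(R^+) = R^+_{x_1 \cdots x_d} \big/ (C_1 + \dots + C_d).
$$
If $u$ represents the image of $\theta$, we have $g(u) = w_1 + \dots + w_d$
with $w_i \in C_i$. Each $C_i$ is integrally closed in its algebraically closed
fraction field, so $w_i = g(v_i)$ for some $v_i \in C_i$. Then $u - \sum v_i$
is a root of $g$, and therefore lies in $R^+ \subseteq C_1$. Hence
$u \in C_1 + \dots + C_d$.
\end{proof}

\begin{disc}
Let $F^e_R$ be the functor of base change along the $e$th iterate of the
Frobenius endomorphism of $R$. For an element $u$ of an $R$--module $M$, write
$u^q$ for $1 \otimes u \in F^e_R(M)$. When $R$ is local, let $\eta_R$ generate
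the socle of $E_R$, and set
$$
\cP(R) = \{\, c \in R \ : \ c\,\eta_R^q = 0 \text{ in } F^e_R(E_R)
\text{ for all } e \ge 0 \,\}.
$$
The case $e=0$ shows that this is a proper ideal. For F--finite F--pure rings
it is the splitting prime of \cite{AE}, but we shall not need it to be prime.

If $R$ is a local domain with $\cP(R)=0$, then all ideals of $R$ are tightly
closed. Indeed, suppose $z \notin \fb$ and $cz^q \in \fb^{[q]}$ for all $q$.
Since $E_R$ is injective, there is a map $R/\fb \to E_R$ sending the class of
$z$ to $\eta_R$. Applying $F^e_R$ gives $c\,\eta_R^q = 0$ for all $q$, so $c=0$.
\label{ideal}
\end{disc}

The next two lemmas serve only to prove Lemma \ref{localize}.

\begin{lem}
If $(R,\fm) \to (B,\fn)$ is a flat local map and $B/\fm B$ is regular, then
$\cP(B) \cap R = \cP(R)$.
\label{flat}
\end{lem}

\begin{proof}
Lift a regular system of parameters of $B/\fm B$ to $y_1, \dots, y_t \in B$.
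Put $y = y_1 \cdots y_t$ and $H = H^t_{(y_1, \dots, y_t)}(B)$; if $t=0$, then
$y=1$ and $H=B$. We use the following standard facts, see
\cite[Corollary to Theorem 22.5]{Matsumura} and \cite[Lemma 7.10]{HHbasec}: the
$y_i$ form a regular sequence on $B$, each $B/(y_1, \dots, y_i)$ is faithfully
flat over $R$, and $E_B \cong E_R \otimes_R H$.

By flatness of these quotients, the $y_i$ form a possibly improper regular
sequence on $M \otimes_R B$ for every $R$--module $M$. So both maps in
\begin{equation}
M \longrightarrow M \otimes_R B/(y_1, \dots, y_t) \longrightarrow M \otimes_R H,
\qquad u \longmapsto u \otimes [1/y],
\label{inject}
\end{equation}
are injective. In particular $\eta_R \otimes [1/y]$ is nonzero. It is killed by
$\fn = \fm B + (y_1, \dots, y_t)$, so we may take it as $\eta_B$. Since
$F^e_B(H) \cong H$, with $[1/y]^q$ corresponding to $[1/y^q]$, we get
$$
\eta_B^q = \eta_R^q \otimes [1/y^q] \quad \text{in} \quad
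F^e_B(E_B) \cong F^e_R(E_R) \otimes_R H.
$$
Thus if $c \in R$ kills $\eta_R^q$, it kills $\eta_B^q$. Conversely, if $c$
kills $\eta_B^q$, then multiplication by $y^{q-1}$ gives
$c\,\eta_R^q \otimes [1/y] = 0$, and $c\,\eta_R^q = 0$ by (\ref{inject}).
\end{proof}

\begin{lem}
Let $(A,\fn)$ be a regular local ring and $I$ a proper ideal. Set
$U_q = I^{[q]}:I$ and $\fa = \bigcap_q (\fn^{[q]} : U_q)$. Then:
\begin{enumerate}
\item $\cP(A/I) = \fa/I$;
\item if $A$ is complete, then $\fa\, U_q \subseteq \fa^{[q]}$ for all $q$.
\end{enumerate}
\label{fedder}
\end{lem}

\begin{proof}
Put $E = E_A$. For an ideal $\fb$, let $E[\fb] = (0:_E \fb)$; this is the Matlis
dual of $A/\fb$, and has annihilator $\fb$. The functor $F^e_A$ is exact by
Kunz's theorem \cite{Kunz}, and $F^e_A(E) \cong E$ because $E$ is the top local
cohomology module of $A$. Generators of $\fb$ define a map $E \to E^r$ with
kernel $E[\fb]$, and so
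\begin{equation}
F^e_A(E[\fb]) = E[\fb^{[q]}] \quad \text{as submodules of } E.
\label{bracket}
\end{equation}

(1) Generators of $I$ define an injection $A/U_q \to (A/I^{[q]})^r$, whose dual
shows that $I \cdot E[I^{[q]}] = E[U_q]$. Since $E_{A/I} = E[I]$, it follows
that
$$
F^e_{A/I}(E_{A/I}) = F^e_A(E[I]) \big/ I\,F^e_A(E[I]) = E[I^{[q]}] \big/ E[U_q].
$$
Here $\eta_{A/I}^q$ is the class of a generator of
$F^e_A(E[\fn]) = E[\fn^{[q]}]$. So $c \in A$ kills it if and only if $c\,U_q$
kills $E[\fn^{[q]}]$, that is, if and only if $c\,U_q \subseteq \fn^{[q]}$.

(2) For any family of ideals $\fb_i$ of the complete ring $A$, Matlis duality
gives $E[\bigcap \fb_i] = \sum E[\fb_i]$. Applying (\ref{bracket}) and taking
annihilators yields $(\bigcap \fb_i)^{[q]} = \bigcap \fb_i^{[q]}$. Now for any
two powers $q, q'$ of $p$,
$$
U_q\, U_{q'}^{[q]}\, I \ \subseteq \ (U_{q'} I)^{[q]} \ \subseteq \ I^{[qq']},
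$$
so $U_q\, U_{q'}^{[q]} \subseteq U_{qq'}$. Consequently, by flatness of
Frobenius,
$$
\fa\, U_q \ \subseteq \ \fn^{[qq']} : U_{q'}^{[q]}
\ = \ (\fn^{[q']} : U_{q'})^{[q]}.
$$
Intersecting over all $q'$ gives $\fa\, U_q \subseteq \fa^{[q]}$.
\end{proof}

\begin{lem}
An excellent local ring $R$ has a prime ideal $P \supseteq \cP(R)$ such that
$\cP(R_P)$ contains a power of $PR_P$.
\label{localize}
\end{lem}

\begin{proof}
Write $\widehat R = A/I$ with $A$ a complete regular local ring, and keep the
notation of Lemma \ref{fedder}. Let $Q$ be a minimal prime of $\fa$, let
$B = A_Q/IA_Q$, and let $P$ be the contraction of $Q/I$ to $R$. By Lemma
\ref{flat} we have $\cP(R) = (\fa/I) \cap R \subseteq P$.

By Lemma \ref{fedder}(2), $\fa\, U_q \subseteq Q^{[q]}$ for all $q$. Colons and
Frobenius powers commute with localization, so Lemma \ref{fedder}(1) for the
ring $A_Q$ gives $\fa B \subseteq \cP(B)$. Hence $\cP(B)$ contains a power of
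the maximal ideal of $B$. The map $R_P \to B$ is flat and local, and its closed
fiber is a localization of a formal fiber of $R$, hence regular. By Lemma
\ref{flat}, $\cP(R_P) = \cP(B) \cap R_P$ contains a power of $PR_P$.
\end{proof}

\section{The main result}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ be a locally excellent $\mathbb Q$--Gorenstein splinter. We show that
$\cP(R_\fp) = 0$ for every prime $\fp$. This suffices by Discussion
\ref{ideal}: if $z \in \fb^* \setminus \fb$ in some localization of $R$, the
same holds after localizing further at a prime containing $\fb : z$.

Suppose that $\cP(R_\fp) \neq 0$. Lemma \ref{localize} provides a nonzero prime
$P \subseteq \fp$ such that $\cP(R_P)$ contains a power of $PR_P$. The ring
$R_P$ is a splinter, since each of its module--finite extension domains is a
localization of one of $R$. Replacing $R$ by $R_P$, we may therefore assume
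that $(R,\fm)$ is local of dimension $d \ge 1$, and that
$\fm^N \subseteq \cP(R)$ for some $N$.

Let $J$ be a canonical ideal, take $\iota: J \to R^+$ as in Lemma
\ref{survive}, and let $S = R[\iota(J)]$, which is module--finite over $R$. By
(\ref{hull}), $\iota$ induces a map
$$
f: E_R \cong H^d_\fm(J) \longrightarrow H^d_\fm(S),
$$
and by Lemma \ref{survive} the element $\theta = f(\eta_R)$ has nonzero image
in $H^d_\fm(R^+)$. On the other hand, for each $e$ the rule
$r \otimes u \mapsto rF^e(f(u))$ defines an $R$--linear map
$F^e_R(E_R) \to H^d_\fm(S)$ that sends $\eta_R^q$ to $F^e(\theta)$. So $\fm^N$
kills every $F^e(\theta)$, and Lemma \ref{equational} says that $\theta$ has
zero image in $H^d_\fm(R^+)$. This is a contradiction.

The converse is standard, see \cite{HHjalg}, and we recall the argument. Let
$R$ be F--regular and $S$ a module--finite extension. Factoring out a prime of
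$S$ lying over zero, we may assume that $S$ is a domain. There is then an
$R$--linear map $\varphi: S \to R$ with $c = \varphi(1) \neq 0$. If
$z \in \fb S \cap R$ for an ideal $\fb$ of $R$, applying $\varphi$ to
$z^q \in \fb^{[q]}S$ gives $cz^q \in \fb^{[q]}$ for all $q$, so
$z \in \fb^* = \fb$. By Hochster's theorem \cite{Hochster}, a module--finite
extension of a locally excellent domain splits whenever all ideals are
contracted from it. Hence $R$ is a splinter.
\end{proof}

\begin{disc}
For F--finite rings, the conclusion that $\cP(R_\fp) = 0$ for all $\fp$ is
strong F--regularity. In that case Lemmas \ref{flat}--\ref{localize} can be
omitted: a local splinter $R$ is F--pure, so $P = \cP(R)$ is prime and
$\cP(R_P) = PR_P$ by \cite[\S 3]{AE}. In all cases, the splinter property and
the finite order of the canonical class enter the proof of F--regularity only
through Lemma \ref{survive}.
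\end{disc}

\end{document}
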